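\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Holonomic convergents come from\\ Hurwitz continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine all real numbers whose convergents satisfy a linear recurrence with polynomial coefficients. Let $\xi$ be irrational. Let $(u_n)$ be a non-decreasing sequence of positive integers which satisfies such a recurrence and grows at least exponentially. Assuming
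\[
u_n\|u_n\xi\|\le e^{o(n)},
\]
we prove that the partial quotients of $\xi$ are eventually polynomial on residue classes. The converse holds as well. For approximations of factorial size to a non-quadratic number which only reach the exponent $2$, we prove that a recurrence of any order can be replaced by one of order two. Both proofs rest on the Casorati determinants of the approximations, whose slow growth restricts the underlying difference module.
\end{abstract}

\section{Introduction}

Pad\'e approximation often produces rational approximations whose numerators and denominators are holonomic, that is, satisfy a linear recurrence with polynomial coefficients. For a few numbers, such as $e$, these approximations are as good as the convergents. In this article we describe the numbers for which this happens, with no restriction on the order or the degree of the recurrence.

The classical examples are the continued fractions studied by A.~Hurwitz \cite{Hu}, whose partial quotients are obtained by interlacing finitely many polynomial sequences. They include the quadratic irrationals, Euler's expansion $e=[2;1,2,1,1,4,1,\ldots]$, and the quotients of Bessel values considered by D.~H.~Lehmer \cite{Le}; see also \cite{Pe}. Recurrences for their convergents along arithmetic progressions were given by C.~Elsner \cite{El} and T.~Komatsu \cite{Ko}.

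In the converse direction, H.~W.~Lenstra and J.~O.~Shallit \cite{LS} proved that the numerators or the denominators of the convergents of $\xi$ satisfy a recurrence with constant coefficients only if $\xi$ is quadratic. To our recollection, J.-P.~B\'ezivin extended this to polynomial coefficients when the denominators grow at most exponentially. We could not check that reference, and we claim no novelty for this case. These statements leave out $e$, and every other Hurwitz continued fraction with unbounded partial quotients. Among related works, S.~Fischler and T.~Rivoal \cite{FR} study limits of quotients of holonomic sequences attached to $E$-functions. Equivalences between different recurrences for one constant are found experimentally in \cite{Raz}, and recurrences of higher order are used for irrationality proofs in \cite{Lei}.

Our first theorem is the full converse. It applies to arbitrary subsequences of the convergents, and it allows a subexponential loss in Dirichlet's inequality. Our second theorem allows a much larger loss, and still yields a continued fraction with polynomial entries.

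\section{Notations and main results}

For $K=\Q$ or $\overline\Q$, let $S_K$ be the ring of $K$-valued sequences, two sequences being identified when they agree for all large $n$. Accordingly, identities which involve $n$ are meant for large $n$. Evaluation embeds $K(t)$ in $S_K$. We write $\sigma$ for the shift $(f_n)\mapsto(f_{n+1})$.

A sequence $f\in S_K$ is \emph{holonomic} if
\begin{equation}\label{rec}
c_r(n)f_{n+r}+\cdots+c_0(n)f_n=0,\qquad c_i\in K[t],\quad c_0c_r\ne0 .
\end{equation}
For $K=\Q$ we take $c_i\in\Z[t]$. Equivalently, $\sum f_nz^n$ satisfies a non-zero linear differential equation over $K[z]$. Holonomic sequences form a ring, stable under $\sigma$ and under extraction along arithmetic progressions, and finitely many of them satisfy a common recurrence \cite{St}.

A sequence $f$ is \emph{quasi-polynomial} if, for some $N\ge1$, each of the sequences $(f_{Nn+j})_n$ lies in $K[t]$. For a finite family of rational numbers or vectors, $\den$ denotes the least common denominator. The distance from a real number $x$ to $\Z$ is $\|x\|$.

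Throughout, $\xi=[a_0;a_1,a_2,\ldots]$ is a real irrational number with convergents $p_n/q_n$. It is a \emph{Hurwitz number} if $(a_n)$ is quasi-polynomial. Vectors are columns, $e_1=(1,0)$, and for $v=(u,w)$ we put
\[
E(v)=u\xi-w .
\]

\begin{theorem}\label{main}
The following properties are equivalent.
\begin{itemize}
\item[$(i)$] The number $\xi$ is a Hurwitz number.
\item[$(ii)$] The sequence $(q_n)$ is holonomic.
\item[$(iii)$] The sequence $(p_n)$ is holonomic.
\item[$(iv)$] Some subsequence $(q_{k_n})$, with $k_0<k_1<\cdots$, is holonomic.
\item[$(v)$] There is a non-decreasing holonomic sequence $(u_n)$ of positive integers with
\[
\liminf_{n\to\infty}\frac{\log u_n}{n}>0,\qquad u_n\|u_n\xi\|\le e^{o(n)} .
\]
\end{itemize}
Moreover, for every sequence as in $(v)$, there are integers $N,L\ge1$, an integer $c$, and polynomials $\alpha_j,\beta_j\in\Z[t]$ such that
\begin{equation}\label{shape}
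u_{Nn+j}=\alpha_j(n)\,q_{Ln+c}+\beta_j(n)\,q_{Ln+c+1}\qquad(0\le j<N).
\end{equation}
\end{theorem}

The example $u_n=n+1$ shows that $(v)$ needs a growth condition. The examples $u_n=2^{\lfloor n/m\rfloor}$ show that $e^{o(n)}$ cannot be replaced by $e^{\varepsilon n}$ for any fixed $\varepsilon>0$.

We next allow a larger loss. Let $\kappa>0$. A non-zero element $v=(u,w)$ of $S_\Q^2$ with holonomic coordinates is a \emph{$\kappa$-approximation} of $\xi$ if
\[
\den(v_0,\ldots,v_n)\le e^{O(n)},\qquad |u_n|\le n!^{\,\kappa+o(1)},\qquad |E(v_n)|\le n!^{-\kappa+o(1)} .
\]
For instance, the diagonal Pad\'e approximants of the exponential function give a $1$-approximation of $e^x$ for every non-zero rational $x$.

\begin{theorem}\label{two}
Suppose that $\xi$ is not quadratic. Let $v^{(1)},\ldots,v^{(s)}$ be $\kappa$-approximations of $\xi$, where $s\ge1$. Then there are an integer $N\ge1$, polynomials $a,b\in\Z[t]$ with $b\ne0$, and non-zero vectors $z_n\in\Q^2$ such that
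\[
z_{n+2}=a(n)z_{n+1}+b(n)z_n
\]
and the following hold.
\begin{itemize}
\item[$(i)$] A primitive integer vector $(Q_n,P_n)$ on the line $\Q z_n$ satisfies
\[
|Q_n|\le (Nn)!^{\,\kappa+o(1)},\qquad |Q_n\xi-P_n|\le (Nn)!^{-\kappa+o(1)} .
\]
\item[$(ii)$] For each $i$, there is a finite sum $\sum_j\lambda_j(n)\,v^{(i)}_{Nn+j}$ with $\lambda_j\in\Z[t]$, non-zero in $S_\Q^2$, which lies on $\Q z_n$ for all large $n$.
\end{itemize}
\end{theorem}

Thus, up to a rational homography which accounts for the initial terms, $\xi$ is the value of the continued fraction with partial numerators $b(n)$ and partial denominators $a(n)$. By $(i)$ this continued fraction reaches the exponent $2$. By $(ii)$ it can be extracted from each of the given approximations.

\begin{remark}
If one of the polynomials defining a Hurwitz number is non-constant, then $\log q_n\gg n\log n$. Hence Theorem~\ref{main} contains the theorem of Lenstra and Shallit. We do not decide whether a Hurwitz number can be algebraic of degree at least $3$. By Theorem~\ref{main}, this is the same as asking whether such an algebraic number can have holonomic convergents.
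\end{remark}

Section~\ref{sec-frames} attaches to a sequence as in $(v)$ a product of matrices in $\SL_2(\Z[t])$. Section~\ref{sec-cf} turns this product into a regular continued fraction. Section~\ref{sec-galois} studies the Galois group of $\kappa$-approximations by means of height estimates. The two theorems are deduced in Section~\ref{sec-proof}.

\section{Casorati determinants of holonomic approximations}\label{sec-frames}

\subsection{Preliminaries}

For $v=(u,w)$ and $v'=(u',w')$ we have
\begin{equation}\label{det}
\det(v,v')=u'E(v)-uE(v').
\end{equation}

\begin{lemma}\label{carlson}
A holonomic sequence of integers with $|f_n|\le e^{o(n)}$ is quasi-polynomial.
\end{lemma}

\begin{proof}
By the P\'olya--Carlson theorem \cite{Ca}, a series in $\Z[[z]]$ which converges in the unit disc either has the unit circle as a natural boundary, or equals $P(z)/(1-z^N)^m$ for a polynomial $P$. The series $\sum f_nz^n$ satisfies a linear differential equation with finitely many singular points, so we are in the second case.
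\end{proof}

The next argument is familiar from the theory of Pisot numbers.

\begin{lemma}\label{pisot}
Let $(u_n)$ and $(w_n)$ be sequences of integers, and let $\theta$ be a real number such that $u_n\theta-w_n$ tends to $0$ exponentially. If $u$ satisfies \eqref{rec}, then so does $w$.
\end{lemma}

\begin{proof}
The integer $\sum_ic_i(n)w_{n+i}=\sum_ic_i(n)(w_{n+i}-u_{n+i}\theta)$ tends to $0$.
\end{proof}

\begin{lemma}\label{span}
Let $v\in S_\Q^2$ be a non-zero solution of \eqref{rec} with $\den(v_n)E(v_n)\to0$. Then $v_n,\ldots,v_{n+r-1}$ span $\Q^2$ for all large $n$.
\end{lemma}

\begin{proof}
Since $c_0(n)c_r(n)\ne0$ for large $n$, this span is eventually constant, and it is not zero. Suppose that it is $\Q z$ with $z\in\Z^2$ primitive. For the infinitely many $n$ with $v_n\ne0$, we get $\den(v_n)|E(v_n)|\ge|E(z)|>0$, a contradiction.
\end{proof}

\subsection{Construction of unimodular frames}

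\begin{definition}
A \emph{frame} for $\xi$ consists of matrices $M_n\in\GL_2(\Z)$ and a matrix $A\in\SL_2(\Z[t])$ such that $M_{n+1}=M_nA(n)$, and such that the values of $E$ on the columns of $M_n$ tend to $0$ exponentially. Its \emph{contraction} by $m\ge1$ is the frame formed by the $M_{mn}$ and $A(mt)A(mt+1)\cdots A(mt+m-1)$.
\end{definition}

\begin{proposition}\label{frame}
Let $(u_n)$ be as in Theorem~$\ref{main}\,(v)$. Let $w_n$ be the integer nearest to $u_n\xi$, and put $v_n=(u_n,w_n)$. Then there are a frame for $\xi$, an integer $N\ge1$ and vectors $f_j\in\Z[t]^2$ with
\begin{equation}\label{inframe}
v_{Nn+j}=M_nf_j(n)\qquad(0\le j<N).
\end{equation}
\end{proposition}

A relation \eqref{inframe} survives contraction by $m$. One replaces $N$ by $Nm$, and the new vector of index $Ni+j$, for $0\le i<m$, is $A(mt)\cdots A(mt+i-1)f_j(mt+i)$.

\begin{proof}
The hypotheses show that $E(v_n)$ tends to $0$ exponentially. By Lemma~\ref{pisot}, the vector $v$ satisfies a recurrence \eqref{rec}. Since $u$ is non-decreasing and $|c_r(n)|\ge1$, we have $1\le u_{n+1}/u_n\le n^{O(1)}$. So \eqref{det} gives, for fixed $i$ and $j$,
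\[
|\det(v_{n+i},v_{n+j})|\le e^{o(n)} .
\]
These determinants are holonomic integer sequences, hence quasi-polynomial by Lemma~\ref{carlson}. Let $N_1$ be a common period for $0\le i,j<r$, and put
\[
x_j=(v_{N_1n+j})_n\in S_\Q^2\qquad(j\in\Z).
\]
By \eqref{rec}, every $x_j$ is a $\Q(t)$-linear combination of $x_0,\ldots,x_{r-1}$. Hence $\det(x_i,x_j)\in\Q(t)$ for all $i,j\in\Z$. This rational function takes integer values at all large integers, so it lies in $\Q[t]$.

Let $\mathcal L=\sum_{j\in\Z}\Q[t]\,x_j$. By Lemma~\ref{span}, we can choose $i,j$ with $W=\det(x_i,x_j)\ne0$. Cramer's rule gives
\[
\Q[t]x_i\oplus\Q[t]x_j\subset\mathcal L\subset W^{-1}\bigl(\Q[t]x_i\oplus\Q[t]x_j\bigr).
\]
Thus $\mathcal L$ is free of rank $2$. Choose a basis made of $\Z[t]$-linear combinations of the $x_j$, and let $B=(B_n)$ be the matrix with these columns. Then $B_n$ has integer entries, and $E$ tends to $0$ exponentially on its columns.

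Since $\sigma x_j=x_{j+N_1}$, we have $\sigma\mathcal L=\mathcal L$. Therefore
\[
B_{n+1}=B_nA_0(n),\qquad A_0\in\GL_2(\Q[t]).
\]
The non-zero polynomial $D=\det B$ satisfies $D(t+1)=(\det A_0)D(t)$, where $\det A_0$ is a constant. Comparing leading coefficients gives $\det A_0=1$. Hence $D$ is constant.

It remains to remove the factor $D$. The lattice $\Gamma_n=B_n^{-1}\Z^2$ belongs to the finite set $\mathcal F$ of lattices which contain $\Z^2$ with index $|D|$, and $A_0(n)\Gamma_{n+1}=\Gamma_n$. For $\Gamma,\Gamma'\in\mathcal F$, the equality $A_0(n)\Gamma'=\Gamma$ is equivalent to the inclusion $A_0(n)\Gamma'\subset\Gamma$, since the covolumes agree. The inclusion says that certain polynomials in $\Q[t]$ take integer values at $n$. It therefore depends only on $n$ modulo some integer $m$, which we choose common to all pairs $\Gamma,\Gamma'$.

It follows that $(\Gamma_n,\,n\bmod m)$ determines $(\Gamma_{n+1},\,n+1\bmod m)$. So $(\Gamma_n)$ is eventually periodic, and there are $N_2\ge1$ and $C\in\GL_2(\Q)$ with $\Gamma_{N_2n}=C\Z^2$. Put
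\[
N=N_1N_2,\qquad M_n=B_{N_2n}C,\qquad A(t)=C^{-1}A_0(N_2t)\cdots A_0(N_2t+N_2-1)\,C .
\]
Then $M_n\in\GL_2(\Z)$, $M_{n+1}=M_nA(n)$ and $\det A=1$. Since $x_j\in\mathcal L$, the relation \eqref{inframe} holds with $f_j\in\Q[t]^2$. The entries of $A$ and of the $f_j$ are integer-valued polynomials. After contraction by a common denominator of their coefficients, they lie in $\Z[t]$.
\end{proof}

\section{Reduction to a regular continued fraction}\label{sec-cf}

This section establishes the following statement.

\begin{proposition}\label{hurwitz}
If $\xi$ has a frame, then $\xi$ is a Hurwitz number. Moreover, after a contraction of the frame, there are $Z\in\GL_2(\Z[t])$ and integers $L\ge1$ and $c$ with
\[
M_nZ(n)=\begin{pmatrix}q_{Ln+c}&q_{Ln+c+1}\\ p_{Ln+c}&p_{Ln+c+1}\end{pmatrix}.
\]
\end{proposition}

\subsection{First step}

We begin with the Euclidean algorithm for quasi-polynomials, which is known (see \cite{CLS}). We include a proof of the form that we need. Put $J(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$.

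\begin{lemma}\label{euclid}
Let $f,g\in\Z[t]$ have coprime values at every integer. There is $m\ge1$ such that, for each $0\le i<m$,
\[
\bigl(f(mt+i),\,g(mt+i)\bigr)=\pm J(h_1)\cdots J(h_d)\,e_1
\]
for some $d\ge0$ and $h_1,\ldots,h_d\in\Z[t]$ depending on $i$.
\end{lemma}

\begin{proof}
If the conclusion holds for $m$, it holds for the multiples of $m$. Since $(f,g)=J(h)(g,f-hg)$, we may replace $(f,g)$ by $(g,f-hg)$ for any $h\in\Z[t]$. In particular we may exchange $f$ and $g$. If one entry is zero, the other is $\pm1$ and we are done. Otherwise we use induction on $\deg f+\deg g$.

If the degrees are equal, the Euclidean algorithm on the leading coefficients lowers one of the degrees or produces a zero entry. If $\deg f>\deg g$, write $f=hg+g_1$ in $\Q[t]$ with $\deg g_1<\deg g$, and choose $m$ with $mh\in\Z[t]$. Then $h(mt+i)-h(i)\in\Z[t]$, and
\[
f(mt+i)-\bigl(h(mt+i)-h(i)\bigr)g(mt+i)
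\]
has degree at most $\deg g$. We apply the induction hypothesis to each of the $m$ resulting pairs, and take a common multiple of the moduli.
\end{proof}

A \emph{chain of length $\ell\ge1$} in a frame is a sequence of vectors
\[
y_{\ell n+j}=M_n\,g_j(n)\qquad(0\le j<\ell,\ g_j\in\Z[t]^2)
\]
such that $\det(y_i,y_{i+1})=\pm1$ for all large $i$.

Chains exist after a contraction. Indeed, apply Lemma~\ref{euclid} to the first column of $A$. We may assume $d\ge1$, since $J(0)^2$ is the identity. For each $0\le i<m$, the vectors
\[
M_{mn+i}\,J(h_1(n))\cdots J(h_\nu(n))\,e_1\qquad(0\le\nu\le d)
\]
lead from $M_{mn+i}e_1$ to $\pm M_{mn+i+1}e_1$, and two consecutive ones have determinant $\pm1$. Omit the last vector of each list and concatenate the lists. This is a chain in the contraction by $m$, which we now take as our frame.

For any chain, write $y_i=(Q_i,P_i)$ and put
\[
\delta_i=\det(y_i,y_{i+1}),\qquad b_i=\det(y_{i-1},y_{i+1}).
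\]
Then
\begin{equation}\label{three}
\delta_{i-1}\,y_{i+1}=b_i\,y_i-\delta_i\,y_{i-1}.
\end{equation}
As $\det M_n$ is constant, both $b_{\ell n+j}$ and $\delta_{\ell n+j}$ are polynomials in $n$. In particular $\delta_i$ depends only on $i$ modulo $\ell$. The $y_i$ are non-zero integer vectors with $E(y_i)\to0$. Since $\xi$ is irrational,
\begin{equation}\label{limit}
|Q_i|\to\infty,\qquad P_i/Q_i\to\xi .
\end{equation}

\subsection{Second step}

\begin{lemma}\label{minimal}
A chain of minimal length satisfies $|b_i|\ge2$ for all large $i$.
\end{lemma}

\begin{proof}
Otherwise $b_i$ is constant, equal to $0$ or $\pm1$, on some class $i\equiv j\pmod\ell$.

Suppose that $b_i=\pm1$ on this class. If $\ell\ge2$, deleting the class gives a shorter chain. If $\ell=1$, then $\delta_i$ is constant and \eqref{three} reads $y_{i+1}=\pm y_i-y_{i-1}$ with a fixed sign. So $(y_i)$ is periodic, contrary to \eqref{limit}.

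Suppose that $b_i=0$ on this class, so that $y_{i+1}=\pm y_{i-1}$ there. If $\ell\le2$, a subsequence of $(y_i)$ is bounded, contrary to \eqref{limit}. If $\ell\ge3$, deleting the classes $j$ and $j+1$ gives a shorter chain.
\end{proof}

Take a chain of minimal length. By \eqref{three} we have $|Q_{i+1}|\ge2|Q_i|-|Q_{i-1}|$. Together with \eqref{limit}, this shows that $|Q_i|$ is eventually strictly increasing. So $Q_{i+1}$ has the sign of $\delta_{i-1}b_iQ_i$, and the sign of $Q_i$ eventually depends only on $i$ modulo $2\ell$. Contract by $2$ and change the signs of some of the $g_j$. We obtain a chain with
\begin{equation}\label{semi}
0<Q_{i-1}<Q_i,\qquad y_{i+1}=|b_i|\,y_i+(-1)^{\eta_i}y_{i-1},\qquad|b_i|\ge2,
\end{equation}
where $\eta_i\in\{0,1\}$ depends only on $i$ modulo the new length.

\subsection{Last step}

We remove the minus signs in \eqref{semi} by the classical insertion rule for semi-regular continued fractions \cite{Pe}. Whenever $\eta_i=1$, insert $y_i-y_{i-1}$ between $y_{i-1}$ and $y_i$. Let $y_i^-$ and $y_i^+$ be the new neighbours of $y_i$. Then
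\[
(-1)^{\eta_i}y_{i-1}=y_i^--\eta_iy_i,\qquad y_i^+=y_{i+1}-\eta_{i+1}y_i,
\]
so that $y_i^+=(|b_i|-\eta_i-\eta_{i+1})\,y_i+y_i^-$. The successor of an inserted vector is the sum of that vector and its predecessor. After renumbering, we have a chain with
\begin{equation}\label{regular}
Q_i>0,\qquad y_{i+1}=d_i\,y_i+y_{i-1},\qquad d_i\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition~$\ref{hurwitz}$]
Among the chains which satisfy \eqref{regular} for large $i$, choose one of minimal length $L$. The sign $\delta_i$ alternates, so $L$ is even. The integers $d_i=\delta_{i-1}b_i$ are polynomial on each class modulo $L$.

Suppose that $d_i=0$ infinitely often, and hence on a whole class. On this class $y_{i+1}=y_{i-1}$, so \eqref{limit} forces $L\ge4$. Moreover
\[
y_{i+2}=(d_{i-1}+d_{i+1})\,y_{i-1}+y_{i-2}.
\]
Deleting $y_i$ and $y_{i+1}$ for all $i$ in the class gives a shorter chain which satisfies \eqref{regular}. This is impossible. Therefore $d_i\ge1$ for all large $i$.

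Fix a large $i$ and put $\zeta=[d_i;d_{i+1},\ldots]>1$. By \eqref{limit} and \eqref{regular},
\[
\xi=\frac{P_i\zeta+P_{i-1}}{Q_i\zeta+Q_{i-1}},\qquad Q_i>Q_{i-1}>0,\qquad P_iQ_{i-1}-P_{i-1}Q_i=\pm1 .
\]
Under these conditions, $P_{i-1}/Q_{i-1}$ and $P_i/Q_i$ are consecutive convergents of $\xi$, and $\zeta$ is the next complete quotient \cite[Theorem~172]{HW}. So there is an integer $c$ such that $y_\nu=(q_{\nu+c},p_{\nu+c})$ and $a_{\nu+c+1}=d_\nu$ for all large $\nu$. Thus $(a_n)$ is quasi-polynomial, and we take for $Z$ the matrix with columns $g_0,g_1$.
\end{proof}

\section{Galois group and height estimates}\label{sec-galois}

In this section we keep the hypotheses of Theorem~\ref{two} and write $k=\overline\Q$. We fix a recurrence \eqref{rec} satisfied by all the $v^{(i)}$.

\subsection{Preliminaries}

We use the Galois theory of M.~van der Put and M.~F.~Singer \cite[Chapter~1 and Proposition~4.1]{PS}. Let $Y=(Y_n)$ be the Casorati matrix of a basis of rational solutions of \eqref{rec}. The ring $k(t)[Y,1/\det Y]\subset S_k$ is a Picard--Vessiot ring. It is a product of $N$ domains which $\sigma$ permutes cyclically, so the corresponding idempotents are the characteristic functions of the classes modulo $N$. We keep the factor of the class $0$ and renumber it:
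\[
R_\Q=\Q(t)\bigl[(Y_{Nn})_n,\ (1/\det Y_{Nn})_n\bigr]\subset S_\Q,\qquad R=k\otimes_\Q R_\Q\subset S_k .
\]
Then $R$ is the Picard--Vessiot ring of the $N$-th iterate of the system. Let $G$ be the linear algebraic group of its $k(t)$-automorphisms which commute with $\sigma$. We need the following facts.
\begin{itemize}
\item[(P1)] The ring $R$ is a domain, and $k$ is the set of elements of $\Frac R$ fixed by $\sigma$.
\item[(P2)] The map $H\mapsto(\Frac R)^H$ is a bijection from the closed subgroups of $G$ to the difference fields between $k(t)$ and $\Frac R$.
\item[(P3)] For a finite-dimensional rational representation $V$ of $G$, the natural map $R\otimes_{k(t)}(R\otimes_kV)^G\to R\otimes_kV$ is bijective. Every subquotient $\mathcal N$ of a finite direct sum of copies of the module of the system is obtained in this way, from $V=(R\otimes_{k(t)}\mathcal N)^\sigma$.
\end{itemize}
The group $G$ is connected. Indeed, the fixed field of its identity component is a finite extension of $k(t)$ to which the shift extends. Its branch points in the affine line form a finite set stable under $t\mapsto t+1$. So there are none, and the extension is trivial.

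Let $\cG\subset S_k$ be the set of coefficient sequences of $G$-functions. It is a $k[t]$-algebra stable under $\sigma$, and the logarithmic height of $f_n$ is $O(n)$ for $f\in\cG$. We use two results on differential equations.
\begin{itemize}
\item[(D1)] (Ramis \cite{Ra}.) A formal solution $\sum f_nz^n$ of a non-zero linear differential equation over $\C[z]$, with $|f_n|\le n!^{\,o(1)}$, has a positive radius of convergence.
\item[(D2)] (Chudnovsky, Andr\'e; see \cite[\S3]{An}.) The minimal operator of a $G$-function is a $G$-operator. A product of $G$-operators is a $G$-operator. A series in $k[[z]]$ annihilated by a $G$-operator is a $G$-function.
\end{itemize}

Put $x^{(i)}_j=(v^{(i)}_{Nn+j})_n\in R_\Q^2$ for $j\in\Z$, and call these vectors the \emph{generators}. Let $\cM_i$ be the $\Q(t)$-span of the $x^{(i)}_j$. It is stable under $\sigma$, and it is spanned by the $x^{(i)}_j$ with $0\le j<r$. Let $\cM\subset R^2$ be the $k(t)$-span of all the generators. Our goal is the following.

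\begin{proposition}\label{quaternion}
The algebra
\[
\cQ=\{X\in\Mat_2(R_\Q)\ :\ X\cM_i\subset\cM_i\ \text{ for }1\le i\le s\}
\]
is a quaternion algebra over $\Q(t)$, stable under $\sigma$.
\end{proposition}

\subsection{Estimates}

\begin{lemma}\label{gseq}
Let $W=\det(x,x')$, where $x$ and $x'$ are generators. Then $g(W)\in\cG$ for every $g\in G$.
\end{lemma}

\begin{proof}
The rational sequence $W$ is holonomic, and $\den(W_0,\ldots,W_n)\le e^{O(n)}$. By \eqref{det}, we have $|W_n|\le n!^{\,o(1)}$. By (D1), the series $\sum W_nz^n$ is therefore a $G$-function. Its minimal operator $\Lambda$ gives a recurrence for $W$. Since $g$ is $k(t)$-linear and commutes with $\sigma$, the sequence $g(W)$ satisfies the same recurrence for large $n$. Thus $\Lambda\bigl(\sum g(W)_nz^n\bigr)$ is a polynomial, and the series is annihilated by $(d/dz)^m\Lambda$ for some $m$. We conclude by (D2).
\end{proof}

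Let $F\subset\Frac R$ be the field generated over $k(t)$ by all these $g(W)$. It is stable under $\sigma^{\pm1}$ and under $G$. By Lemma~\ref{gseq}, each of its elements is a quotient of two elements of $\cG\cap R$. By (P2), we have $F=(\Frac R)^H$ for a closed normal subgroup $H$ of $G$.

By Lemma~\ref{span}, we can fix generators $x,x'$ such that the matrix $B$ with these columns has determinant $W\ne0$. For $h\in H$, put $\rho(h)=h(B)B^{-1}$. For every $y\in\cM$, Cramer's rule gives $B^{-1}y\in F^2$. Hence
\begin{equation}\label{rho}
h(y)=\rho(h)\,y\qquad(h\in H,\ y\in\cM).
\end{equation}
Applying this to the columns of $\sigma B$ gives $\sigma\rho(h)=\rho(h)$. By (P1), and since $h(W)=W$, we obtain $\rho(h)\in\SL_2(k)$.

Let $V=(R\otimes_{k(t)}\cM)^\sigma$, so that $R\otimes_kV=R\otimes_{k(t)}\cM$ by (P3). The inclusion $\cM\subset R^2$ extends to an $R$-linear map $\pi:R\otimes_kV\to R^2$ which commutes with $\sigma$. Therefore $\pi(V)\subset k^2$, with equality because $W\ne0$. From \eqref{rho} we get
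\begin{equation}\label{equiv}
\pi(hz)=\rho(h)^{-1}\pi(z)\qquad(h\in H,\ z\in V).
\end{equation}
In particular $h\mapsto\rho(h)^{-1}$ is a morphism of algebraic groups.

\begin{lemma}\label{full}
We have $\rho(H)=\SL_2(k)$.
\end{lemma}

\begin{proof}
Otherwise the image of the identity component $H^0$ has dimension at most $2$, and so it is solvable. By the Lie--Kolchin theorem, there is a non-zero row vector $\lambda$ with entries in $k$ which is an eigenvector of every $\rho(h)$, $h\in H^0$. By \eqref{rho}, the point $(\lambda x:\lambda x')$ of the projective line is fixed by $H^0$, so it is algebraic over $F$. Hence $\Phi(\lambda B)=0$ for a non-zero binary form $\Phi$ with coefficients in $\cG\cap R$.

Since $R$ is a domain, there are infinitely many $n$ at which both $W_n$ and the specialized form $\Phi_n$ are non-zero. From now on $n$ is such an integer. The point $\lambda B_n$ is a root of $\Phi_n$, so its absolute logarithmic projective height satisfies
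\begin{equation}\label{upper}
\mathrm h(\lambda B_n)=O(n).
\end{equation}

We now bound this height from below. Normalize $\lambda$ so that one of its entries is $1$. Let $K$ be the field generated by the other entry, and put
\[
d=[K:\Q],\qquad T=\kappa\log\,(Nn)!\,.
\]
We use maximum norms, and we normalize the absolute values $|\cdot|_\wp$ of $K$ as in the definition of the absolute height. By Lemma~\ref{gseq}, we have $\log|W_n|=O(n)$. Consider the identity
\begin{equation}\label{adj}
W_n\lambda=(\lambda B_n)\operatorname{adj}(B_n).
\end{equation}
Together with $\den(B_n)\le e^{O(n)}$ and the product formula, it gives
\[
\sum_{\wp\ \mathrm{finite}}\log|\lambda B_n|_\wp\ge-O(n).
\]

Let $u_n,u_n'$ be the first coordinates of $x_n,x_n'$. By \eqref{det} and the definition of a $\kappa$-approximation,
\[
\max(|u_n|,|u_n'|)=e^{T+o(T)},\qquad \max(|E(x_n)|,|E(x_n')|)\le e^{-T+o(T)} .
\]
Let $\tau:K\to\C$ be an embedding. If $\tau\lambda$ does not annihilate $(1,\xi)$, these estimates give $|\tau\lambda\,B_n|\ge e^{T-o(T)}$. In any case \eqref{adj} gives $|\tau\lambda\,B_n|\ge e^{-T-o(T)}$.

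At most one $\tau\lambda$ annihilates $(1,\xi)$. If one does, then $\xi$ has degree $d$, so $d\ge3$ and $(d-2)/d\ge1/3$. In all cases we obtain
\[
\mathrm h(\lambda B_n)\ge T/3-o(T).
\]
Since $T\gg n\log n$, this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{quaternion}$]
We follow the usual argument of Clifford theory. Let $V_0=V\cap\ker\pi$. Since $\pi$ is injective on $\cM=(R\otimes_kV)^G$, (P3) shows that $V_0$ contains no non-zero $G$-stable subspace. Thus $V$ embeds in a finite direct sum of quotients $V/gV_0$ with $g\in G$. As $H$ is normal, \eqref{equiv} and Lemma~\ref{full} show that these are irreducible $H$-modules. So $V$ is a semisimple $H$-module.

The connected group $G$ permutes the isotypic components of $V$, and hence preserves each of them. Those which are not of the type of $V/V_0$ lie in $V_0$, and so they vanish. Consequently, the $k$-span $\mathcal A$ of $H$ in $\mathrm{End}(V)$ is identified with $\Mat_2(k)$ by its action on $V/V_0=k^2$. The algebra $\mathcal A$ is stable under conjugation by $G$, and it preserves every $G$-stable subspace of $V$.

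By (P3), the algebra $\cQ_1=(R\otimes_k\mathcal A)^G$ has dimension $4$ over $k(t)$, and it spans $R\otimes_k\mathcal A=\Mat_2(R)$ over $R$. It preserves $\cM$ and each submodule $k\otimes_\Q\cM_i$. Applying $\pi$, we see that it acts on $\cM\subset R^2$ by matrix multiplication. So $\cQ_1$ is contained in
\[
\cQ_2=\{X\in\Mat_2(R)\ :\ X(k\otimes_\Q\cM_i)\subset k\otimes_\Q\cM_i\ \text{ for all }i\}.
\]

The algebra $\cQ_2$ acts faithfully on $\cM$, so it has finite dimension over $k(t)$. The trace of each of its elements is therefore algebraic over $k(t)$. It has a finite orbit under the connected group $G$, so it lies in $k(t)$. Let $(X_\nu)$ and $(X_\nu^*)$ be bases of $\cQ_1$ which are dual for the trace form. For $X\in\cQ_2$ we get
\[
X=\sum_\nu\tr(XX_\nu)\,X_\nu^*\in\cQ_1 .
\]
Thus $\cQ_2=\cQ_1$.

Finally, write $X\in\cQ_2$ as $\sum_\nu\omega_\nu X'_\nu$, with $X'_\nu\in\Mat_2(R_\Q)$ and with $\omega_\nu\in k$ linearly independent over $\Q$. Then each $X'_\nu$ preserves each $\cM_i$. Hence $\cQ_2=k\otimes_\Q\cQ$. So $\cQ$ has dimension $4$ over $\Q(t)$, and it becomes a full matrix algebra over $\Frac R$. It is therefore a quaternion algebra. It is stable under $\sigma$ because $\sigma\cM_i=\cM_i$.
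\end{proof}

\section{Proof of Theorems \ref{main} and \ref{two}}\label{sec-proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Assume $(i)$. Let $\chi_0,\ldots,\chi_{N-1}$ be the characteristic functions of the classes modulo a period $N$ of $(a_n)$. Since $q_{n+2}=a_{n+2}q_{n+1}+q_n$, the $\Q(t)$-span of the $2N$ sequences $\chi_jq$ and $\chi_j\sigma q$ is stable under $\sigma$. It contains $q$, so $(ii)$ holds.

We have $|q_n\xi-p_n|<1/q_n$ and $q_n\ge2^{(n-1)/2}$. Lemma~\ref{pisot}, applied with $\theta=\xi$ and with $\theta=1/\xi$, shows that $(ii)$ and $(iii)$ are equivalent. Clearly $(ii)$ implies $(iv)$. The same two inequalities show that $(iv)$ implies $(v)$, with $u_n=q_{k_n}$.

Assume $(v)$. Propositions~\ref{frame} and \ref{hurwitz} give $(i)$. Since \eqref{inframe} survives contraction, they also give
\[
v_{Nn+j}=\begin{pmatrix}q_{Ln+c}&q_{Ln+c+1}\\ p_{Ln+c}&p_{Ln+c+1}\end{pmatrix}Z(n)^{-1}f_j(n).
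\]
The first row is \eqref{shape}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{two}$]
The quaternion algebra $\cQ$ of Proposition~\ref{quaternion} is generated by anticommuting elements $I_1,I_2$ whose squares are non-zero polynomials $\gamma_1,\gamma_2\in\Z[t]$. For large $n$, evaluating the matrices $I_1,I_2$ at $n$ identifies the quaternion algebra $(\gamma_1(n),\gamma_2(n))$ over $\Q$ with $\Mat_2(\Q)$. So the conic
\[
\gamma_1(n)X_1^2+\gamma_2(n)X_2^2=X_3^2
\]
has a rational point. By a theorem of H.~Davenport, D.~J.~Lewis and A.~Schinzel \cite{DLS}, if every arithmetic progression contains an integer $n$ with this property, then the conic has a point over $\Q(t)$. Hence there is an isomorphism $\iota:\Mat_2(\Q(t))\to\cQ$ of $\Q(t)$-algebras.

By the Skolem--Noether theorem, there are $U_n\in\GL_2(\Q)$ and $A\in\GL_2(\Q(t))$ such that
\[
\iota(C)_n=U_nCU_n^{-1},\qquad\sigma\,\iota(C)=\iota(ACA^{-1})\qquad(C\in\Mat_2(\Q)).
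\]
Thus $U_{n+1}$ is a scalar multiple of $U_nA(n)$. We rescale the $U_n$ so that $U_{n+1}=U_nA(n)$. Put
\[
z_n=U_ne_1,\qquad X=\iota\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The image of $X_n$ is the line $\Q z_n$.

Fix $i$. The vectors $Xx^{(i)}_j$, for $0\le j<r$, belong to $\cM_i$. By Lemma~\ref{span}, at each large $n$ at least one of them has a non-zero value, and this value lies on $\Q z_n$. Multiplying by a common polynomial denominator gives $(ii)$. Multiplying further by an integer of size $e^{O(n)}$, we get a non-zero integer vector on $\Q z_n$ which satisfies the bounds in $(i)$. A primitive vector on this line satisfies them as well, so $(i)$ holds.

By $(i)$, the line $\Q z_n$ is not eventually constant. Hence $e_1$ and $A(t)e_1$ are linearly independent over $\Q(t)$, and the same holds for $A(t)e_1$ and $A(t)A(t+1)e_1$. We may therefore write
\[
A(t)A(t+1)e_1=\tilde a(t)\,A(t)e_1+\tilde b(t)\,e_1,\qquad\tilde a,\tilde b\in\Q(t),\quad\tilde b\ne0 .
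\]
This gives $z_{n+2}=\tilde a(n)z_{n+1}+\tilde b(n)z_n$. Choose a non-zero $\gamma\in\Z[t]$ with $\gamma\tilde a,\gamma\tilde b\in\Z[t]$, and an integer $n_0$ beyond its real zeros. Multiply $z_n$ by $\prod_{n_0\le\nu\le n-2}\gamma(\nu)$. The lines $\Q z_n$ are unchanged, and the new vectors satisfy the required recurrence with
\[
a(t)=\gamma(t)\tilde a(t),\qquad b(t)=\gamma(t)\gamma(t-1)\tilde b(t).\qedhere
\]
\end{proof}

\end{document}
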